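\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Two generators, primes and the exponent]{Two-generator subgroups with the same primes or the same exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite groups, profinite groups, generation, prime spectrum, exponent}
\subjclass[2020]{20D60, 20E18, 20F05}

\maketitle

\begin{abstract}
Problem 17.125 of the Kourovka Notebook asks whether every finite group $G$ has two conjugate elements generating a subgroup whose order is divisible by all prime divisors of $|G|$. We answer this affirmatively, in a stronger form and for all profinite groups. We also answer negatively the question whether two generators always suffice to recover the exponent.

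\noindent Theorem \ref{main1}. Every profinite group $G$ has conjugate elements $a,b$ such that each finite simple group involved in $G$ is involved in $\langle a,b\rangle$.

\noindent Theorem \ref{main2}. There is a finite group $G$ in which no $2$-generator subgroup has the same exponent as $G$. There is a finite soluble group $G$ in which no subgroup generated by two conjugate elements has the same exponent as $G$.
\end{abstract}

\section{Introduction}

For a finite or profinite group $G$, let $\pi(G)$ be the set of primes dividing its order. Lucchini, Morigi and Shumyatsky \cite{lms} proved that every finite group $G$ has a $2$-generator subgroup $H$ with $\pi(H)=\pi(G)$. Covato \cite{covato} extended this to profinite groups. In Problem 17.125 of the Kourovka Notebook \cite{kourovka}, Shumyatsky asks whether, for finite $G$, the two generators can be chosen conjugate. He notes there that this is so for soluble groups.

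An equivalent question is whether a finite group $G$ is generated by two conjugate elements whenever $\pi(H)\neq\pi(G)$ for all proper subgroups $H$. Maslova and Revin \cite{mr} confirmed this for groups whose maximal subgroups are Hall subgroups. Maslova \cite{maslova} confirmed it when all nonabelian composition factors are among $\PSL_2(7)$, $\PSL_2(11)$ and $\PSL_5(2)$.

Our first result solves the problem in general. Subgroups of profinite groups are understood to be closed, and generation is topological. A finite group is \emph{involved} in $G$ if it is isomorphic to a section of a finite continuous quotient of $G$. Groups of prime order count as simple.

\begin{theorem}\label{main1} Every profinite group $G$ has a subgroup $H=\langle a,a^g\rangle$, with $g\in H$, such that each finite simple group involved in $G$ is involved in $H$. In particular, $\pi(H)=\pi(G)$.
\end{theorem}

The strategy has a loose parallel in Shumyatsky's paper \cite{shum} on profinite groups with many elements of prime power order. There, Frattini arguments replace the group by a supplement to an open normal subgroup. The supplement retains the given finite quotient and is accessible to results on coprime action. We descend a chain of open normal subgroups, discarding every abelian chief factor whose prime can be obtained from a nonabelian one. As a result, whenever we meet a simple normal subgroup that is still needed, the outer automorphisms acting on it have coprime order and so form a cyclic group. The theorem of Burness, Guralnick and Harper \cite{bgh} then applies. Products of several simple groups are handled by counting edges in a Schreier graph. Through the results cited in Section 2, the proof depends on the classification of finite simple groups.

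We next ask whether the set of primes can be replaced by the exponent. Detomi and Lucchini \cite{dl} showed that every finite group has a $3$-generator subgroup of the same exponent, and that two generators suffice for soluble groups. Whether two generators always suffice was left open (see also \cite{bc,covato}). They do not, and in the soluble case they cannot always be chosen conjugate.

\begin{theorem}\label{main2}
\begin{enumerate}
\item[(i)] There is a finite group $G$ in which no $2$-generator subgroup has the same exponent as $G$.
\item[(ii)] There is a finite soluble group $G$ in which no subgroup generated by two conjugate elements has the same exponent as $G$.
\end{enumerate}
\end{theorem}

Thus the bound of Detomi and Lucchini is best possible. In our examples a power map is prescribed by means of a polynomial. This device is modelled on a construction of Malestein and Putman \cite{mp}.

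Section 2 contains the results we quote and two elementary lemmas. The theorems are proved in Sections 3 and 4.

\section{Preliminaries}

All groups in this section are finite. We write $d(G)$ for the least number of generators of $G$ and $\Phi(G)$ for its Frattini subgroup. Groups act on the right. If $N\trianglelefteq G$, a simple group involved in $G$ is involved in $N$ or in $G/N$; we use this without comment.

We need three facts about almost simple groups. The first follows from the known outer automorphism groups of the simple groups (see \cite[Theorems 2.5.12 and 7.1.2]{gls}).

\begin{theorem}\label{out} Let $S$ be a nonabelian simple group. Then $\Out(S)$ is soluble, and every subgroup of $\Out(S)$ of order coprime to $|S|$ is cyclic.
\end{theorem}

\begin{theorem}\label{spread} (Burness, Guralnick and Harper \cite{bgh}) Let $L\not\cong\Sym(6)$ be an almost simple group with socle $S$ such that $L/S$ is cyclic. Then $L$ has a conjugacy class $\mathcal C$ such that for every $1\neq x\in L$ there is $y\in\mathcal C$ with $L=\langle x,y\rangle$.
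\end{theorem}

The case $L=S$ is due to Guralnick and Kantor \cite{gk}.

\begin{theorem}\label{dvl} (Dalla Volta and Lucchini \cite{dvl}) If $L$ is an almost simple group with socle $S$, then $d(L)=\max\{2,d(L/S)\}$.
\end{theorem}

Gasch\"utz's lemma \cite{gaschutz} says that if $d(L)\leq d$, then every generating $d$-tuple of a quotient of $L$ lifts to a generating $d$-tuple of $L$. Applying it and Theorem \ref{dvl} to $L=\langle\alpha_1,\alpha_2\rangle\Inn(S)$ gives the following.

\begin{lemma}\label{cosets} Let $S$ be a nonabelian simple group and $\alpha_1,\alpha_2\in\Aut(S)$. There are $\beta_1\in\alpha_1\Inn(S)$ and $\beta_2\in\alpha_2\Inn(S)$ such that $\Inn(S)\leq\langle\beta_1,\beta_2\rangle$.
\end{lemma}

The next lemma records how much freedom remains in a coset of a product of simple groups once a conjugacy class has been fixed.

\begin{lemma}\label{cycles} Let $M=S_1\times\dots\times S_k$ be a normal subgroup of $E$, where the $S_i$ are nonabelian simple. Let $c\in E$ and $c'\in cM$. Let $c$ permute the indices by $S_i^c=S_{i^c}$, and let $D$ contain exactly one index from each cycle of $c$. Then there is $v\in M$ such that $c^v$ and $c'$ induce the same isomorphism $S_i\to S_{i^c}$ for every $i\notin D$.
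\end{lemma}
\begin{proof} Write $c'=cm_1\cdots m_k$ and $v=v_1\cdots v_k$ with $m_i,v_i\in S_i$. For $x\in S_i$ and $j=i^c$ we have
\[x^{c'}=(x^c)^{m_j},\qquad x^{v^{-1}cv}=(x^c)^{(v_i^{-1})^cv_j}.\]
So it suffices to have $v_j=v_i^cm_j$ whenever $i\notin D$. In each cycle, put $v_j=1$ at the successor of the index in $D$, and solve these equations in turn along the cycle.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Fix a set of primes $\sigma$. At the end of the section it will be the set of primes dividing the orders of the nonabelian simple groups involved in $G$.

Call a finite group \emph{tame} if none of its soluble quotients has order divisible by a prime in $\sigma$. Call a pair $(a,g)$ of elements of a finite group \emph{good} if $\langle a,a^g\rangle$ is tame and contains $g$. If $E/M$ is tame and $M$ is either perfect or a $p$-group with $p\notin\sigma$, then $E$ is clearly tame.

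\begin{lemma}\label{frattini} Let $M$ be a normal subgroup of a finite group $E$. Every good pair in $E/M$ lifts to a good pair in $E$.
\end{lemma}
\begin{proof} Let $(\bar a,\bar g)$ be a good pair in $E/M$. Let $H\leq E$ be minimal among the subgroups with image $\langle\bar a,\bar a^{\bar g}\rangle$, and choose lifts $a,g\in H$. By minimality $H=\langle a,a^g\rangle$. Also $H\cap M\leq\Phi(H)$, since a maximal subgroup of $H$ not containing $H\cap M$ would have the same image as $H$.

If $X$ is a soluble quotient of $H$, then $X/\Phi(X)$ is a soluble quotient of the tame group $H/(H\cap M)$. Since $\pi(X)=\pi(X/\Phi(X))$, the group $H$ is tame.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{component} Let $M=S_1\times\dots\times S_k$ be a minimal normal subgroup of a finite group $E$, where the $S_i$ are nonabelian simple and $\pi(M)\subseteq\sigma$. Suppose that $E/M$ is tame and that $E=M\langle a,a^g\rangle$. Then there are $a'\in aM$ and $g'\in gM$ such that, for $H=\langle a',(a')^{g'}\rangle$ and every $i$, the group of automorphisms of $S_i$ induced by $N_H(S_i)$ contains $\Inn(S_i)$.
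\end{lemma}
\begin{proof} Any such $H$ satisfies $HM=E$ and so permutes the $S_i$ transitively. It is therefore enough to obtain the conclusion for one index $i$.

Suppose first that $k=1$. The group $L=E/C_E(M)$ is almost simple with socle $S\cong M$. By Theorem \ref{out}, $L/S$ is a soluble quotient of $E/M$. Its order is therefore coprime to $|S|$. Hence $L/S$ is cyclic and $L\not\cong\Sym(6)$. Let $\hat a$ and $\hat g$ be the images of $a$ and $g$ in $L$. Since $L/S$ is abelian, it is generated by $\hat aS$.

Let $\mathcal C$ be as in Theorem \ref{spread} and let $y\in\mathcal C$. Taking $1\neq x\in S$ in that theorem shows that $yS$ generates $L/S$. Taking $x=y$ gives $l\in L$ with $L=\langle y,y^l\rangle$. Every generator of a quotient of a finite cyclic group lifts to a generator, so $\langle y\rangle$ has a generator $t\in\hat aS$. As $L=\langle t\rangle S$, we can write $l=t^j\hat gv$ with $v\in S$. Then
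\[L=\langle t,t^l\rangle=\langle t,t^{\hat gv}\rangle.\]
Choose $a'\in aM$ and $g'\in gM$ with images $t$ and $\hat gv$. Then $H$ maps onto $L$, as required.

Now suppose that $k\geq2$, and put $b=a^g$. The group $\langle a,b\rangle$ is transitive on $\{1,\dots,k\}$, and $a$ and $b$ have the same cycle type. So $b$ acts nontrivially and has at most $k-1$ cycles. Choose a set $D$ containing exactly one index from each cycle of $b$.

Form a graph on $\{1,\dots,k\}$, allowing loops and multiple edges, as follows. For every $i$ there is an $a$-edge from $i$ to $i^a$, and for every $i\notin D$ there is a $b$-edge from $i$ to $i^b$. There are $2k-|D|>k$ edges, so some connected component has more edges than vertices. In this component choose a vertex $i_0$ and a spanning tree. At least two edges of the component, say $e_1$ and $e_2$, lie outside the tree.

Attach to each edge from $i$ to $j$ the isomorphism $S_i\to S_j$ induced by $a$ or $b$, according to the type of the edge. For $s=1,2$, take a closed path at $i_0$ that traverses $e_s$ once and otherwise stays in the tree. This path spells a word $w_s$. The element $w_s(a,b)$ normalizes $S_{i_0}$, and the automorphism $\alpha_s$ it induces is the composite of the isomorphisms along the path, inverted where an edge is traversed backwards.

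Multiplying $a$ on the right by an element of $S_j$ composes the isomorphism on the $a$-edge ending at $j$ with an arbitrary inner automorphism of $S_j$. It changes no other edge. The same is true of $b$ and the $b$-edges. By making such changes on $e_1$ and $e_2$, we can replace $\alpha_1$ and $\alpha_2$ independently by arbitrary elements of their cosets modulo $\Inn(S_{i_0})$. Lemma \ref{cosets} thus gives $a'\in aM$ and $b'\in bM$ such that $w_1(a',b')$ and $w_2(a',b')$ induce automorphisms generating a group that contains $\Inn(S_{i_0})$.

Both $(a')^g$ and $b'$ lie in $bM$. By Lemma \ref{cycles} there is $v\in M$ such that $(a')^{gv}$ and $b'$ induce the same isomorphism on $S_i$ for every $i\notin D$. Our paths use no $b$-edge starting in $D$. Hence $w_s(a',(a')^{gv})$ and $w_s(a',b')$ induce the same automorphism of $S_{i_0}$ for $s=1,2$. So $a'$ and $g'=gv$ have the required property.
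\end{proof}

\begin{proposition}\label{lift} Let $S$ be either a nonabelian simple group with $\pi(S)\subseteq\sigma$ or a group of prime order $p\notin\sigma$. Let $M$ be a normal subgroup of a finite group $E$, and suppose that $M$ is a nontrivial direct power of $S$. Then every good pair in $E/M$ lifts to a good pair $(a,g)$ in $E$ such that $S$ is involved in $\langle a,a^g\rangle$.
\end{proposition}
\begin{proof} We use induction on $|M|$. Let $(\bar a,\bar g)$ be the given pair. Replacing $E$ by a subgroup containing $M$, we may assume that $E/M=\langle\bar a,\bar a^{\bar g}\rangle$. Then $E/M$ is tame, and hence so is $E$. Consequently any lift $(a,g)$ with $\langle a,a^g\rangle=E$ will do.

If $S$ is involved in $E/M$, the lift given by Lemma \ref{frattini} is as required. So assume that $S$ is not involved in $E/M$.

Suppose that $M$ properly contains a minimal normal subgroup $M_1$ of $E$. Then $M_1$ is also a direct power of $S$. We lift the pair to $E/M_1$ by Lemma \ref{frattini}, and from there to $E$ by induction. So assume that $M$ is a minimal normal subgroup.

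Let $|S|=p$. Then $p$ does not divide $|E/M|$. By the Schur--Zassenhaus theorem $M$ has a complement $Q$, and every complement has the form $Q^w$ with $w\in M$. Since $M$ is abelian and minimal normal, every proper supplement to $M$ is a complement. Choose the lifts $a,g$ in $Q$ and put $b=a^g$.

If there is $1\neq c\in C_M(a)$, then $\langle ac,(ac)^g\rangle$ is a supplement of order divisible by $p$, so it equals $E$. Otherwise $C_M(a)=C_M(b)=1$. Take $1\neq v\in M$. If $\langle a,b^v\rangle=Q^w$ with $w\in M$, then comparing images in $E/M$ gives $a^w=a$ and $b^w=b^v$. The first equation forces $w=1$, and then the second forces $v=1$, a contradiction. Hence $\langle a,a^{gv}\rangle=E$. This settles the abelian case.

Let $S$ be nonabelian, and let $H$ be the subgroup given by Lemma \ref{component}. If $H=E$ we are done, so assume that $K=H\cap M$ is a proper subgroup of $M$. The group $S$ is involved in $H$ but not in $H/K\cong E/M$, so $K\neq1$.

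The projection of $K$ to $S_i$ is invariant under $N_H(S_i)$. It is therefore normal in $S_i$, and so it is $1$ or $S_i$. Since $H$ is transitive on the factors and $K\neq1$, all the projections are onto. A subdirect product of copies of a nonabelian simple group is a direct power of that group. Thus $K$ is a nontrivial direct power of $S$. We finish by applying induction to $H$, $K$ and the good pair in $H/K$ that corresponds to $(\bar a,\bar g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] Let $\sigma$ be the union of the sets $\pi(S)$, where $S$ runs over the nonabelian finite simple groups involved in $G$. There are only countably many finite simple groups. So there is a chain
\[G=N_0\geq N_1\geq N_2\geq\dots\]
of open normal subgroups such that every finite simple group involved in $G$ is involved in some $G/N_i$. After refining the chain, we may assume that each $N_i/N_{i+1}$ is trivial or a chief factor of $G$.

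Starting from $(1,1)$ in $G/N_0$, we construct good pairs $(a_i,g_i)$ in $G/N_i$, each lifting the previous one. If $N_i/N_{i+1}$ is trivial or a $p$-group with $p\in\sigma$, we use Lemma \ref{frattini}. Otherwise $N_i/N_{i+1}$ is a direct power of a simple group $S$ to which Proposition \ref{lift} applies. In that case we choose the lift so that $S$ is involved in $H_{i+1}$, where $H_j=\langle a_j,a_j^{g_j}\rangle$.

Put $N=\bigcap_iN_i$. Then $G/N$ is the inverse limit of the groups $G/N_i$, and our pairs define elements $\bar a,\bar g\in G/N$. Since $g_i\in H_i$ for all $i$, the subgroup $\bar H=\langle\bar a,\bar a^{\bar g}\rangle$ contains $\bar g$. By Zorn's lemma and compactness, there is a subgroup $H\leq G$ that is minimal among those with image $\bar H$. Choose lifts $a,g\in H$. By minimality $H=\langle a,a^g\rangle$, and $H$ maps onto every $H_i$.

Let $T$ be a finite simple group involved in $G$. Then $T$ is involved in some $N_i/N_{i+1}$, and hence in the simple group $S$ of which this factor is a direct power. If $S$ is nonabelian, or has prime order outside $\sigma$, then $S$ is involved in $H$, and so is $T$. In particular, every nonabelian simple group involved in $G$ is involved in $H$, whence $\sigma\subseteq\pi(H)$. In the remaining case $T=S$ has prime order belonging to $\sigma$, so again $T$ is involved in $H$.
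\end{proof}

\section{Proof of Theorem \ref{main2}}

We first show that the $p$-elements of largest order in an extension can be confined to lie above a chosen conjugacy class of subgroups of order $p$.

\begin{lemma}\label{power} Let $p$ be a prime, let $\Gamma$ be a finite group with no element of order $p^2$, and let $x\in\Gamma$ have order $p$. There is a semidirect product $G=R\rtimes\Gamma$, with $R$ a finite $p$-group, such that the image in $\Gamma$ of every $p$-element of largest order in $G$ generates a conjugate of $\langle x\rangle$.
\end{lemma}
\begin{proof} Let $W$ be the right regular $\mathbb F_p\Gamma$-module, and let $e\in W$ be the basis vector corresponding to the identity. The stabilizer in $\Gamma$ of
\[w_0=e+ex+\dots+ex^{p-1}\]
is $\langle x\rangle$. Let $q$ be a power of $p$ that is at least the number of $1$-dimensional subspaces of $W$. Let $U\leq W^{\otimes q}$ be spanned by the tensors $w^{\otimes q}$ for which the stabilizer of $w$ is not conjugate to $\langle x\rangle$. This subspace is $\Gamma$-invariant.

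We claim that $w_0^{\otimes q}\notin U$. For each $1$-dimensional subspace other than $\langle w_0\rangle$, choose a linear form that vanishes on it and takes the value $1$ at $w_0$. List these forms, with repetitions if necessary, as $\lambda_1,\dots,\lambda_q$. The form $\lambda_1\otimes\dots\otimes\lambda_q$ takes the value $1$ at $w_0^{\otimes q}$. It vanishes at $w^{\otimes q}$ unless $w$ is a nonzero multiple of $w_0$, and such multiples have stabilizer $\langle x\rangle$. So it vanishes on $U$, which proves the claim.

Take the tensor algebra of $W$, and factor out $U$ and all terms of degree greater than $q$. The positive part of the quotient is the nilpotent algebra
\[J=W\oplus W^{\otimes2}\oplus\dots\oplus W^{\otimes(q-1)}\oplus(W^{\otimes q}/U).\]
Then $R=1+J$ is a finite $p$-group on which $\Gamma$ acts. Put $G=R\rtimes\Gamma$. For $u\in R$, let $\bar u\in W$ be its component of degree $1$. The map $u\mapsto\bar u$ is a $\Gamma$-equivariant homomorphism to the additive group of $W$. Since the characteristic is $p$,
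\[u^q=1+(u-1)^q=1+(\bar u^{\otimes q}+U),\qquad u^{pq}=1.\]
So $u$ has order $pq$ if and only if $\bar u^{\otimes q}\notin U$.

Every $p$-element $y\in G$ satisfies $y^p\in R$, and so has order at most $p^2q$. For $y=x\cdot(1+e)$ we have $\overline{y^p}=w_0$, so the order $p^2q$ is attained.

Now let $y$ be any element of order $p^2q$. Then $y\notin R$, so its image $z\in\Gamma$ has order $p$. The vector $w=\overline{y^p}$ satisfies $w^{\otimes q}\notin U$, so its stabilizer is conjugate to $\langle x\rangle$. As $y$ commutes with $y^p$, this stabilizer contains $z$, and therefore equals $\langle z\rangle$.
\end{proof}

\begin{lemma}\label{onto} Let $L$ be a finite group, let $V$ be an absolutely simple $\mathbb F_pL$-module of dimension $r$, and put $\Gamma=V^r\rtimes L$. Suppose that $\Gamma$ has no element of order $p^2$, and that no proper subgroup of $L$ has order divisible by all primes in $\pi(L)\setminus\{p\}$. Then there is a group $G=R\rtimes\Gamma$, with $R$ a finite $p$-group, such that every subgroup with the same exponent as $G$ maps onto $\Gamma$.
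\end{lemma}
\begin{proof} Let $v_1,\dots,v_r$ be a basis of $V$ and put $x=(v_1,\dots,v_r)\in V^r$. By absolute simplicity, $\mathbb F_pL$ induces every linear map of $V$. Hence $x$ generates $V^r$ as an $L$-module. Let $G$ be the group that Lemma \ref{power} gives for $\Gamma$ and $x$.

Let $K\leq G$ have the same exponent as $G$, and let $\bar K$ be its image in $\Gamma$. The image of $K$ in $L$ has order divisible by all primes in $\pi(L)\setminus\{p\}$, so it is $L$. Therefore $\bar K\cap V^r$ is an $L$-submodule. The group $K$ contains a $p$-element of largest order in $G$, so this submodule contains a conjugate of $x$. It follows that $V^r\leq\bar K$, and hence $\bar K=\Gamma$.
\end{proof}

To bound the number of generators of $\Gamma$ from below we use the standard count of cocycles. Regard $V$ as a $\Gamma$-module through $L$. Let $Z^1(\Gamma,V)$ be the space of maps $f\colon\Gamma\to V$ satisfying $f(yz)=f(y)z+f(z)$. Such a map is determined by its values on a generating set.

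\begin{lemma}\label{cocycles} Let $V$ be a nontrivial simple $\mathbb F_pL$-module of dimension $r$ and let $\Gamma=V^r\rtimes L$. Then
\[\dim Z^1(\Gamma,V)\geq2r+\dim H^1(L,V).\]
\end{lemma}
\begin{proof} Since $C_V(L)=0$, the cocycles inflated from $L$ form a subspace of dimension $r+\dim H^1(L,V)$. They vanish on $V^r$. There are $r$ further cocycles, which send $lw$, for $l\in L$ and $w\in V^r$, to the coordinates of $w$. Their restrictions to $V^r$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}] (i) Take $p=13$ and $L=\PSL_2(13)$. Let $V$ be the $10$th symmetric power of the natural module for $\SL_2(13)$. This is an absolutely simple $L$-module of dimension $r=11$.

The projective cover of the trivial $\mathbb F_{13}\SL_2(13)$-module is uniserial, with composition factors of dimensions $1,11,1$, and the middle factor is $V$ (see \cite[\S7]{alperin}). Hence $H^1(\SL_2(13),V)\neq0$. The centre of $\SL_2(13)$ has order $2$ and acts trivially, so $H^1(L,V)\neq0$.

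Put $\Gamma=V^{11}\rtimes L$. If $h\in L$ has order dividing $13$, then $(h-1)^{11}$ annihilates $V$, and hence so does
\[1+h+\dots+h^{12}=(h-1)^{12}.\]
So $(hw)^{13}=1$ for all $w\in V^{11}$. The Sylow $13$-subgroups of $L$ have order $13$, and it follows that $\Gamma$ has no element of order $13^2$.

The maximal subgroups of $L$ have orders $78$, $14$ and $12$, so no proper subgroup has order divisible by both $3$ and $7$. Lemma \ref{onto} now gives a group $G$ in which every subgroup $K$ with the same exponent as $G$ maps onto $\Gamma$. By Lemma \ref{cocycles},
\[11\,d(\Gamma)\geq\dim Z^1(\Gamma,V)\geq23.\]
Thus $d(K)\geq d(\Gamma)\geq3$.

(ii) Take $p=5$ and $L=\Sym(3)$, and let $V$ be the absolutely simple module of dimension $r=2$. Lemma \ref{onto} applies to $\Gamma=V^2\rtimes L$ and gives a soluble group $G$. It remains to show that $\Gamma$ is not generated by two conjugate elements.

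Suppose that $\Gamma=\langle a,b\rangle$ with $b=a^g$. The images of $a$ and $b$ generate $\Sym(3)$ and are conjugate, so they are transpositions. Hence $V(1-b)$ has dimension $1$. Every $f\in Z^1(\Gamma,V)$ satisfies
\[f(b)=f(a)g+f(g)(1-b).\]
So $f$ is determined by $f(a)\in V$ and $f(b)-f(a)g\in V(1-b)$. This gives $\dim Z^1(\Gamma,V)\leq3$, whereas Lemma \ref{cocycles} gives $\dim Z^1(\Gamma,V)\geq4$. This contradiction proves (ii).
\end{proof}

\end{document}
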